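\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\col}{\mathrm{col}}

\begin{document}

\title{Coexact $1$-form spectral gaps and a column of dodecahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proofs of two theorems of Lin and Lipnowski on the coexact $1$-form spectral gaps of hyperbolic rational homology spheres. We construct an arithmetic family whose gaps converge to a positive limit entirely by hand, from a four-colouring of a column of right-angled dodecahedra. A short cutoff argument reduces the existence of a limit point in $[0.8196,0.8277]$ to their numerical computation, which we quote and do not replace.
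\end{abstract}

\maketitle

\section*{Introduction}

For a closed oriented hyperbolic three-manifold $Y$, let $\lambda_1^*(Y)$ be the least eigenvalue of the Laplacian on coexact $1$-forms. This number plays a role in the growth of torsion homology and in Seiberg--Witten theory \cite{LL1}. It is difficult to keep it away from zero in an infinite family, because $\mathbb{H}^3$ has no such gap. The first infinite families of hyperbolic rational homology spheres with $\lambda_1^*$ bounded below are due to Abdurrahman, Adve, Giri, Lowe and Zung \cite{AAGLZ}. Lin and Lipnowski \cite{LL} then located a limit point of these gaps, and also found an arithmetic family. This note gives simpler arguments for both of their results.

The first result involves the mapping torus $M_\varphi$ of the genus two mapping class $\varphi=\mathtt{bcbeccadcd}$ (see Section \ref{sec3} for the notation). Applying the Selberg trace formula to the closed geodesics of length at most $8$, Lin and Lipnowski obtain the following by computer \cite[Section 3]{LL}.
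\begin{itemize}
\item[(C)] \emph{The manifold $M_\varphi$ is hyperbolic. Consider the least eigenvalue of the Laplacian on coexact $1$-forms twisted by a character $\pi_1(M_\varphi)\to\pi_1(S^1)\to U(1)$. The square root of its infimum over all such characters lies in $[0.90535,0.90975]$.}
\end{itemize}

\begin{thm}[{\cite[Theorem 1]{LL}}]\label{thm1}
Granting \textup{(C)}, some sequence of pairwise distinct hyperbolic rational homology spheres has $\lambda_1^*$ converging to a point of $[0.8196,0.8277]$.
\end{thm}

In \cite{LL}, the passage from (C) to the theorem uses the continuity of the twisted spectra, a Cheeger constant argument at the trivial character, and the action of dihedral groups on eigenspaces. We replace these three steps by multiplying one eigenform by a cutoff function (Proposition \ref{limit}). The point is to use the operator $*d$ on \emph{all} $1$-forms. Closed forms then lie in the kernel, so the small eigenvalues on exact forms never appear, and the cutoff need not preserve coexactness.

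We have neither a substitute for (C) nor an independent check of it. \textbf{This note therefore falls short of a self-contained proof of Theorem \ref{thm1}}: it simplifies the theoretical part of the proof, while the numerical interval still comes from \cite{LL}.

\subsubsection*{Arithmeticity} The second result, \cite[Theorem 2]{LL}, answers a question of \cite{AAGLZ}. We prove it in full, without (C) or any other result of \cite{LL}, in the following form. This also proves by hand that a positive limit point exists, although it does not locate one.

\begin{thm}\label{thm2}
There are arithmetic hyperbolic rational homology spheres $Y_n$, $n\geq1$, tiled by $8n$ right-angled dodecahedra, such that
\[
\lim_{n\to\infty}\lambda_1^*(Y_n)=\inf_n\lambda_1^*(Y_n)>0 .
\]
\end{thm}

The example in \cite{LL} comes from a computer search. Its hyperbolic structure relies on SnapPy and Geometrization, and its arithmeticity on a census identification and the program Snap. In our example both properties can be read off from the tiling. The only verification of substance consists of following two short paths in a table of colours.

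\subsubsection*{Relation to earlier work} The use of dihedral quotients of a periodic manifold, and the identification of the limit with the bottom of the twisted spectra, are due to Lin and Lipnowski \cite{LL}. The idea behind Proposition \ref{gap} is that a chain of blocks has a gap when the homology of each block dies nearby; it is taken from \cite{AAGLZ}. Cutting off a Bloch wave is a standard device of Floquet theory. Gluing manifolds from coloured right-angled polyhedra goes back to L\"obell, Vesnin \cite{Ves} and Davis--Januszkiewicz \cite{DJ}. Our computation of $H^1$ adapts the degree one case of a formula of Suciu--Trevisan and Choi--Park \cite{CP}, which is used to recognize rational homology spheres in \cite{FKR,Ero}. What we add is the particular coloured column with its free involution, and the shortcut in the proof of Proposition \ref{limit}.

\section{Dihedral actions and a coloured column}

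Both families arise from the following structure.

\begin{defn}
A \emph{dihedral triple} $(X,\tau,\iota)$ is a connected oriented hyperbolic three-manifold $X$ with two orientation-preserving isometries such that
\begin{itemize}
\item $\tau$ generates a free, proper and cocompact action of $\Z$;
\item $\iota$ is an involution without fixed points, and $\iota\tau\iota=\tau^{-1}$.
\end{itemize}
For $n\geq1$ we put $\Gamma_n=\langle\tau^{2n},\iota\rangle$ and $Y_n=X/\Gamma_n$.
\end{defn}

The elements of $\Gamma_n$ are the powers of $\tau^{2n}$ and the conjugates $\tau^{2nk}\iota=\tau^{nk}\iota\tau^{-nk}$ of $\iota$, so $\Gamma_n$ acts freely. Hence $Y_n$ is a closed oriented hyperbolic manifold of volume $n\cdot\mathrm{vol}(X/\tau)$. In particular the $Y_n$ are pairwise distinct.

\begin{lemma}\label{betti}
If $\tau^{2n}$ fixes no non-zero class in $H^1(X;\R)$, then $Y_n$ is a rational homology sphere.
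\end{lemma}

\begin{proof}
A homomorphism $\pi_1(Y_n)\to\R$ restricts to a $\tau^{2n}$-invariant class on $X$, and so vanishes on $\pi_1(X)$. It therefore factors through $\Gamma_n$. This group is generated by two involutions, so the homomorphism is zero.
\end{proof}

We now build the triple used for Theorem \ref{thm2}. Let $D\subset\mathbb{H}^3$ be the regular right-angled dodecahedron. Take cylindrical coordinates about the line through the centres of two opposite faces, with angle $\theta$ and height $h$, scaled so that these faces lie in the planes $h=0$ and $h=1$. Reflecting $D$ repeatedly in these planes gives an infinite column $P$. The side faces of $D$ meet the planes orthogonally, so they merge in pairs, and $P$ is a convex right-angled polyhedron with hexagonal faces.

For a suitable origin of $\theta$, the faces of $P$ are indexed by $(i,j)\in\Z/5\times\Z$, the face $(i,j)$ being centred at $\theta=(2i+j)\pi/5$ and $h=j$. Two faces are adjacent exactly when their indices differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. The screw motion and the half-turn
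\[
T(\theta,h)=(\theta+\pi/5,\,h+1),\qquad R(\theta,h)=(\pi/5-\theta,\,1-h)
\]
preserve $P$ and satisfy $RTR=T^{-1}$. They send the face $(i,j)$ to $(i,j+1)$ and $(-i,1-j)$ respectively.

Colour the faces with elements of $\Z/4$ by the rule
\[
\col(i,j)=j+w_i,\qquad (w_0,\dots,w_4)=(0,3,1,3,1).
\]
One period of the colouring is
\[
\begin{array}{c|ccccc}
 &i=0&i=1&i=2&i=3&i=4\\ \hline
j=0&0&3&1&3&1\\
j=1&1&0&2&0&2\\
j=2&2&1&3&1&3\\
j=3&3&2&0&2&0
\end{array}
\]
Since $w_{i+1}-w_i\in\{2,3\}$, adjacent faces have different colours. The map $T$ acts on colours by $k\mapsto k+1$. Since $w_{-i}=-w_i$, the map $R$ acts by $k\mapsto 1-k$.

\begin{lemma}\label{paths}
For any two distinct colours, the union of the faces carrying them is connected.
\end{lemma}

\begin{proof}
Applying a power of $T$, we may assume that the pair is $\{0,2\}$ or $\{0,1\}$. In the first case, the path
\[
(0,0),\ (4,1),\ (3,1),\ (2,1),\ (1,1),\ (0,2)
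\]
and its translates by powers of $T^2$ join end to end, and they consist of all the faces coloured $0$ or $2$. In the second case, the path
\[
(2,0),\ (1,1),\ (0,1),\ (0,0),\ (4,0),\ (3,1),\ (3,2),\ (2,3),\ (2,4)
\]
and its translates by powers of $T^4$ join end to end. Modulo $T^4$ they account for eight of the ten faces coloured $0$ or $1$. The other two are $(1,2)$ and $(4,-1)$, which are adjacent to $(1,1)$ and $(4,0)$ respectively.
\end{proof}

Let $G\cong(\Z/2)^3$ be the $\Z/2$-vector space with generators $e_k$, $k\in\Z/4$, and the single relation $e_0+e_1+e_2+e_3=0$. Any three of the $e_k$ form a basis. Glue eight copies of $P$ by setting
\[
X=(P\times G)/\!\sim,\qquad (x,g)\sim(x,g+e_k)\ \text{ if $x$ lies on a face of colour $k$.}
\]
Four copies meet around each edge and eight around each vertex, so $X$ is a connected hyperbolic manifold. We orient it by giving $P\times\{g\}$ the orientation of $P$ or its opposite, according to whether $g$ is a sum of an even or an odd number of the $e_k$.

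Define automorphisms of $G$ by $\sigma e_k=e_{k+1}$ and $\kappa e_k=e_{1-k}$. Both fix the vector $u=e_0+e_2=e_1+e_3$. The maps
\[
\tau(x,g)=(Tx,\sigma g),\qquad \iota(x,g)=(Rx,\kappa g+u)
\]
respect the gluing and the parity of $g$, so they are orientation-preserving isometries of $X$.

\begin{prop}\label{column}
The triple $(X,\tau,\iota)$ is dihedral, the manifolds $Y_n$ are arithmetic, and $H^1(X;\R)=0$.
\end{prop}

\begin{proof}
The height $h$ is a proper function on $X$ and $\tau$ increases it by $1$, so $\tau$ acts freely, properly and cocompactly. The relations $\iota^2=1$ and $\iota\tau\iota=\tau^{-1}$ follow from the corresponding relations for $R,T$ and for $\kappa,\sigma$, together with $\sigma u=\kappa u=u$.

Suppose that $\iota$ fixes $(x,g)$. Then $Rx=x$, and $g+\kappa g+u$ lies in the span of the $e_k$ with $k$ a colour at $x$. There are at most three colours at $x$ and they are permuted by $k\mapsto1-k$. So this span is contained in a plane $V$ equal to $\langle e_0,e_1\rangle$ or $\langle e_2,e_3\rangle$. The vector $g+\kappa g$ is a multiple of $e_0+e_1=e_2+e_3$, which lies in $V$. Hence $e_0+e_2\in V$, contradicting the independence of any three of the $e_k$. Thus the triple is dihedral.

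The isometries $\tau$ and $\iota$ preserve the tiling of $X$ by copies of $D$. So $Y_n$ is tiled by $8n$ copies, and $\pi_1(Y_n)$ has finite index in the symmetry group of the tiling of $\mathbb{H}^3$ by right-angled dodecahedra. That is the Coxeter group $[5,3,4]$, which is classically known to be arithmetic: it has finite index in the orthogonal group of $-\frac{1+\sqrt5}{2}x_0^2+x_1^2+x_2^2+x_3^2$ over $\Z[\frac{1+\sqrt5}{2}]$, see \cite{Bug}.

Finally, $G$ acts on $X$ by translating the second coordinate. To prove $H^1(X;\R)=0$, it suffices to find a primitive for each closed $1$-form $\beta$ satisfying $g^*\beta=\chi(g)\beta$ for some character $\chi:G\to\{\pm1\}$. Let $B$ be the union of the faces of $P$ whose colour $k$ has $\chi(e_k)=-1$. The number of such colours is even, so $B$ is empty or connected by Lemma \ref{paths}. Since $e_k$ fixes the faces of colour $k$ pointwise, $\beta$ pulls back to zero on each face in $B$. On the convex set $P=P\times\{0\}$ we can therefore write $\beta=df$ with $f|_B=0$. Then $(x,g)\mapsto\chi(g)f(x)$ is a well-defined continuous function on $X$. It is a primitive of $\beta$ on each of the eight copies of $P$, and hence on $X$.
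\end{proof}

\section{Uniform gaps and their limit}

Let $(X,\tau,\iota)$ be any dihedral triple. All norms below are $L^2$ norms. Fix a smooth function $z:X\to\R$ with
\[
z\circ\tau=z+1,\qquad z\circ\iota=-z .
\]
To obtain one, take $p\in C_c^\infty(X)$ with $\sum_k p\circ\tau^{-k}=1$, put $z_0=\sum_k k\,(p\circ\tau^{-k})$, and set $z=\frac12(z_0-z_0\circ\iota)$. By cocompactness, $z$ is proper and $L=\sup|dz|$ is finite.

We use one standard fact from Hodge theory \cite[Chapters 2--3]{Sch}: on a compact Riemannian manifold with smooth boundary, every smooth exact form $\omega$ has a smooth primitive of norm at most $C\|\omega\|$, with $C$ depending only on the manifold.

\begin{prop}\label{gap}
If $H^1(X;\R)=0$, then $\inf_n\lambda_1^*(Y_n)>0$.
\end{prop}

\begin{proof}
Choose a regular value $s$ of $z$, and cut $X$ into the isometric compact blocks $N_j=z^{-1}[s+j,s+j+1]$. Finitely many cycles span $H_1(N_{-1}\cup N_0;\R)$, and each of them bounds in $X$. So there is an $r\geq1$ such that, for all $j$, every closed $1$-form on $W_j=N_{j-r}\cup\dots\cup N_{j+r}$ is exact on $N_{j-1}\cup N_j$. In what follows, $C$ denotes constants independent of $j$ and $n$.

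Let $\alpha$ be a coexact $1$-form on $M=X/\tau^{2n}$, viewed as a periodic form on $X$. All choices below are made $2n$-periodically in $j$. Choose $\alpha_j$ on $W_j$ with
\[
d\alpha_j=d\alpha,\qquad \|\alpha_j\|_{W_j}\leq C\|d\alpha\|_{W_j}.
\]
Both $\alpha-\alpha_j$ and $\alpha-\alpha_{j+1}$ are exact on $N_j$, so on this block we can write
\[
\alpha_{j+1}-\alpha_j=df_j,\qquad \|f_j\|_{N_j}\leq C\|\alpha_{j+1}-\alpha_j\|_{N_j}.
\]
Fix a smooth function $\rho$ on $[s,s+1]$ equal to $0$ near $s$ and to $1$ near $s+1$, and set
\[
\beta=\alpha_j+d\big(\rho(z-j)f_j\big)\quad\text{on }N_j .
\]
Near $N_{j-1}\cap N_j$ both formulas give $\alpha_j$. So $\beta$ is a smooth form on $M$, with $d\beta=d\alpha$ and
\[
\|\beta\|_{N_j}^2\leq C\big(\|d\alpha\|^2_{W_j}+\|d\alpha\|^2_{W_{j+1}}\big).
\]
Each block lies in $2r+1$ of the $W_j$, so summing over a period gives $\|\beta\|_M\leq C\|d\alpha\|_M$. The closed form $\beta-\alpha$ is orthogonal to $\alpha$, whence $\|\alpha\|_M\leq\|\beta\|_M\leq C\|d\alpha\|_M$. As $M$ covers $Y_n$, we conclude that $\lambda_1^*(Y_n)\geq\lambda_1^*(M)\geq C^{-2}$.
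\end{proof}

We next identify the limit. This step needs no assumption on the homology of $X$ and does not use Proposition \ref{gap}.

\begin{defn}
A \emph{Bloch wave of frequency} $t\in\R\setminus\{0\}$ is a non-zero smooth complex $1$-form $\alpha$ on $X$ such that $*d\alpha=t\alpha$ and $\tau^*\alpha=\psi\alpha$ for some $\psi\in U(1)$. We write $\delta$ for the infimum of $t^2$ over all Bloch waves.
\end{defn}

\begin{prop}\label{limit}
For every dihedral triple, $\lim_{n\to\infty}\lambda_1^*(Y_n)=\inf_n\lambda_1^*(Y_n)=\delta$.
\end{prop}

\begin{proof}
On $Y_n$ the symmetric operator $*d$ vanishes on closed $1$-forms and squares to the Laplacian on coexact ones. So the space of all square-integrable $1$-forms has an orthonormal basis of eigenforms of $*d$, and $\lambda_1^*(Y_n)$ is the least square of a non-zero eigenvalue.

Lift to $X$ an eigenform realizing this minimum. Its translates under $\tau$ span a finite-dimensional complex space on which $\tau^*$ has finite order. An eigenvector of $\tau^*$ in this space is a Bloch wave with $t^2=\lambda_1^*(Y_n)$. Hence $\lambda_1^*(Y_n)\geq\delta$ for all $n$.

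Conversely, let $\alpha$ be a Bloch wave of frequency $t$, normalized so that the $\tau$-invariant function $|\alpha|^2$ has integral $1$ over $X/\tau$. The elements of $\Gamma_n$ act on the values of $z$ by the distinct maps $z\mapsto\pm z+2nk$, so the region $\{0<z<n\}$ embeds in $Y_n$. Let $\eta$ be the Lipschitz form on $Y_n$ equal to $\sin(\pi z/n)\,\alpha$ on this region and to zero elsewhere. On the region,
\[
*d\eta-t\eta=\tfrac{\pi}{n}\cos(\pi z/n)\,{*}(dz\wedge\alpha).
\]
For $n\geq2$ we have $\sum_{k=0}^{n-1}\sin^2(\pi(z+k)/n)=n/2$, and therefore
\[
\|\eta\|^2=n/2,\qquad \|{*d\eta}-t\eta\|^2\leq n\,(\pi L/n)^2 .
\]
Expanding $\eta$ in the eigenbasis, we see that $*d$ has an eigenvalue on $Y_n$ within $\sqrt2\,\pi L/n$ of $t$. For large $n$ this eigenvalue is not zero. So $\limsup_n\lambda_1^*(Y_n)\leq t^2$, and we conclude by taking the infimum over Bloch waves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
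Take the triple of Proposition \ref{column}. The $Y_n$ are arithmetic and tiled by $8n$ dodecahedra, and they are rational homology spheres by Lemma \ref{betti}. Propositions \ref{gap} and \ref{limit} give the assertion about $\lambda_1^*$.
\end{proof}

\section{The explicit interval}\label{sec3}

We recall the example of \cite{LL}. Let $\Sigma\subset\R^3$ be the standard centrally symmetric surface of genus two, and let $a,b,c,d,e$ be the standard chain of five curves on it. Write $\mathtt{a},\dots,\mathtt{e}$ for the corresponding Dehn twists. The antipodal map $I$ of $\Sigma$ has no fixed points, reverses the orientation, and reverses the order of the chain. So if $v$ is a diffeomorphism representing $\mathtt{bcbec}$, then $Iv^{-1}I$ represents $\mathtt{cadcd}$, and
\[
\varphi=(vIv^{-1})\,I
\]
represents $\mathtt{bcbeccadcd}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
On $X=\R\times\Sigma$, consider the orientation-preserving maps
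\[
\tau(s,x)=(s+1,\varphi(x)),\qquad \iota(s,x)=(-s,I(x)).
\]
Both $\iota$ and $\tau\iota:(s,x)\mapsto(1-s,vIv^{-1}(x))$ are involutions without fixed points, so they generate a free action of the infinite dihedral group. The quotient is a closed manifold double covered by $X/\tau=M_\varphi$, which is hyperbolic by (C). By Geometrization, a closed orientable three-manifold with a hyperbolic finite cover is itself hyperbolic (see \cite{Mar}). Pulling back the metric makes $(X,\tau,\iota)$ a dihedral triple, and by Mostow rigidity (C) applies to the resulting metric on $X/\tau$.

Orient the curves so that $a\cdot b=b\cdot c=c\cdot d=d\cdot e=1$. Then $e=-a-c$ in $H_1(\Sigma)$, and the twist about $\gamma$ acts by $x\mapsto x+(\gamma\cdot x)\gamma$. In the basis $a,b,c,d$ we find
\[
\varphi_*=\begin{pmatrix}1&2&-1&0\\-1&-1&-3&1\\1&2&-2&0\\0&1&-1&0\end{pmatrix},
\]
whose characteristic polynomial is
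\[
x^4+2x^3+7x^2+2x+1=x^2\big((x+x^{-1}+1)^2+4\big).
\]
This has no zero on the unit circle, where $x+x^{-1}$ is real. By Lemma \ref{betti}, every $Y_n$ is a rational homology sphere.

Forms on $X$ with $\tau^*\alpha=\psi\alpha$ are the same as forms on $M_\varphi$ twisted by $\psi$. The twisted operator $*d$ again vanishes on closed $1$-forms and squares to the Laplacian on coexact ones, so $\delta$ is the infimum appearing in (C). Proposition \ref{limit} now gives
\[
\lim_{n\to\infty}\lambda_1^*(Y_n)=\delta\in[0.90535^2,\,0.90975^2]\subset[0.8196,\,0.8277].\qedhere
\]
\end{proof}

\end{document}
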